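\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\env}{\mathbf{Env}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Thurston metric on Hitchin components]{The Thurston metric on Hitchin components is not geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

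\begin{document}

\begin{abstract}
Carvajales, Dai, Pozzetti and Wienhard extended the Thurston metric and its Finsler norm to Hitchin components. They left open whether this metric is geodesic and whether it is the length metric of the norm.

We show that both answers are negative, in every genus. For $\PSL_3(\R)$ this holds for every length functional. For $\PSL_n(\R)$ with $n\geq4$ it holds for every length functional other than a multiple of a simple root, including the spectral radius and the Hilbert length.

The proof determines envelopes from their maximally stretched loci, following Pan and Wolf. In higher rank this locus can contain a subsurface, and the terminal point of an envelope can be isolated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Thurston metric on Teichm\"uller space records the largest factor by which the length of a closed curve grows from one hyperbolic surface to another. Much of its geometry rests on Thurston's theorem that any two points are joined by a geodesic, and that the metric is the length metric of a Finsler norm \cite{Thu}.

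Carvajales, Dai, Pozzetti and Wienhard \cite{CDPW} carried both the metric and the norm over to spaces of Anosov representations, with Hitchin components as the main example. In \cite[Section 1.1]{CDPW} they raise the problem of whether the metric is still geodesic and whether the norm still induces it. In this paper we show that Thurston's theorem fails on the Hitchin component of $\PSL_n(\R)$ for every $n\geq3$.

Our method is taken from the work of Pan and Wolf \cite{PW} on \emph{envelopes}, the sets of points lying between two given points of Teichm\"uller space. They show that an envelope is governed by the locus that is maximally stretched from the initial point to the terminal point. An intermediate point must stretch that locus too, and near its terminal point the envelope is a cone parametrized by data on the complement of the locus \cite[Corollary 2.7, Lemma 2.11, Theorem 1.4]{PW}.

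We carry out this analysis in higher rank. There the stretched locus can contain the whole complement of a one-holed torus, and the envelope then consists of deformations supported in the torus. For a suitable terminal point, the cone of admissible deformations is reduced to its vertex, so no geodesic can arrive.

\subsection{Main results}
Let $S$ be a closed oriented surface of genus $g\geq2$, let $\Gamma=\pi_1(S)$, and let $n\geq3$. A representation $\Gamma\to\PSL_n(\R)$ is \emph{Fuchsian} if it is the holonomy of a hyperbolic structure followed by the irreducible representation of $\PSL_2(\R)$. It is \emph{Hitchin} if it can be deformed to a Fuchsian one. The Hitchin component $\Hit_n(S)$ is the space of Hitchin representations up to conjugation in $\PGL_n(\R)$, and is a cell \cite{Hit}.

Let $\fa\subset\R^n$ be the space of vectors with coordinate sum zero, with simple roots $\alpha_i(u)=u_i-u_{i+1}$. The Jordan projection $\lambda(A)\in\fa$ lists the logarithms of the moduli of the eigenvalues of $A$ in decreasing order. A \emph{length functional} is a non-zero linear form
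\[
\varphi=c_1\alpha_1+\dots+c_{n-1}\alpha_{n-1},\qquad c_i\geq0.
\]
The logarithm $\lambda_1$ of the spectral radius, the other fundamental weights, and the Hilbert length $\lambda_1-\lambda_n$ are examples in which all $c_i$ are positive.

For $X\in\Hit_n(S)$ set $\ell_X(\gamma)=\varphi(\lambda(X(\gamma)))$. Let $h(X)$ be the exponential growth rate of the number of conjugacy classes with $\ell_X(\gamma)\leq t$. The \emph{Thurston metric} and the \emph{Finsler norm} of \cite{CDPW} are
\[
d(X,Y)=\log\sup_{\gamma\neq1}\frac{h(Y)\,\ell_Y(\gamma)}{h(X)\,\ell_X(\gamma)},
\qquad
\|v\|=\sup_{\gamma\neq1}\ \partial_v\log\big(h\,\ell(\gamma)\big).
\]
On the Fuchsian locus, $d$ is Thurston's original metric. We call $\varphi$ \emph{symmetric} if $c_i=c_{n-i}$ for all $i$. In that case $d$ does not distinguish $X$ from its contragredient $X^*$.

\subsubsection{Non-existence of geodesics}
The length of a continuous path is the supremum, over its subdivisions, of the sum of the distances between consecutive points. A \emph{geodesic} is a continuous path whose length is the distance between its endpoints.

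\begin{theorem}[No geodesics]\label{thm:main}
Let $n\geq3$ and let $\varphi$ be a length functional. If $n\geq4$, assume that $\varphi$ is not a multiple of a simple root. Then there are $\epsilon>0$ and a non-empty open set of pairs $(X,Y)\in\Hit_n(S)^2$ such that every continuous path from $X$ to $Y$ has length at least $d(X,Y)+\epsilon$.

In particular, $d$ is not geodesic, and on this open set it is strictly smaller than the distance induced by the Finsler norm.
\end{theorem}

For $n=3$, that is, for convex projective structures on $S$, no length functional is excluded. We do not settle the case of a simple root when $n\geq4$; see Question \ref{q:roots}.

\subsubsection{Shape of envelopes}
Define
\[
\env(X,Y)=\{Z\in\Hit_n(S):\ d(X,Z)+d(Z,Y)=d(X,Y)\}.
\]
In Teichm\"uller space every envelope is contractible \cite[Theorem 1.3]{PW}. Theorem \ref{thm:main} follows from a strong failure of this property.

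\begin{theorem}[Isolated terminal points]\label{thm:isolated}
Let $n$ and $\varphi$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item There are $X,Y$ with $d(X,Y)>0$ such that $Y$ is an isolated point of $\env(X,Y)$.
\item If all $c_i$ are positive, or if $n=3$, there are $X,Y$ with $d(X,Y)>0$ such that every $Z\in\env(X,Y)$ has $d(X,Z)=0$ or $d(Z,Y)=0$.
\end{enumerate}
\end{theorem}

Thus, for the spectral radius and the Hilbert length, there are two points with nothing between them. This statement involves no choice of topology, and it passes to the quotient by the contragredient when $\varphi$ is symmetric.

Most of our examples come from the following description. Fix a one-holed torus $T\subset S$, let $\Sigma$ be its complement, and let $\Gamma_\Sigma=\pi_1(\Sigma)$. For a representation $\sigma$ of $\Gamma_\Sigma$, let $V_\sigma$ be the set of Hitchin representations whose restriction to $\Gamma_\Sigma$ equals $\sigma$. Inequalities between length functions are meant on all of $\Gamma$.

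\begin{theorem}[Envelopes that stretch a subsurface]\label{thm:env}
Let $\varphi$ be any length functional and let $\sigma$ have Zariski dense image. If $X,Y\in V_\sigma$ satisfy $\ell_Y\leq\ell_X$, then $\env(X,Y)$ consists of the classes of
\[
\{Z\in V_\sigma:\ \ell_Y\leq\ell_Z\leq\ell_X\},
\]
together with their contragredients if $\varphi$ is symmetric.
\end{theorem}

\subsubsection{Lengthening inside a one-holed torus}
In Teichm\"uller space, $\ell_Y\leq\ell_X$ forces $X=Y$ \cite[Theorem 3.1]{Thu}. In higher rank, every point is the terminal point of a non-trivial dominated pair.

\begin{theorem}[Lengthening]\label{thm:lengthen}
Suppose that $\varphi$ is not a multiple of a simple root. For every Hitchin representation $Y$ there is a Hitchin representation $X$ which agrees with $Y$ on $\Gamma_\Sigma$ and satisfies $\ell_Y\leq\ell_X$ and $\ell_Y\neq\ell_X$.
\end{theorem}

\subsection{Related results}
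Envelopes were studied by Dumas, Lenzhen, Rafi and Tao \cite{DLRT} for the punctured torus, and by Pan and Wolf \cite{PW} for closed surfaces. The metric $d$ builds on the thermodynamic formalism of Bridgeman, Canary, Labourie and Sambarino \cite{BCLS}. Nolte \cite{Nol} has given different extensions of Thurston's metric to Hitchin components, which we do not treat.

Domination theorems for Hitchin representations are due to Tholozan \cite{Tho} and Gupta \cite{Gup}. The feature of Theorem \ref{thm:lengthen} that matters here is exact equality on a subsurface. We use the twist deformations of Goldman \cite{Gol86}. Positivity was used to estimate lengths along degenerating families by Zhang \cite{Zha}, and for twists of Fuchsian representations by Blayac, Hamenst\"adt and Marty \cite{BHM}. Lemma \ref{lem:formula} is an estimate of the same kind.

The two rigidity lemmas of Section \ref{sec:env} are variants of known results, and we prove them in the form we need. Lemma \ref{lem:rigid} follows the argument of \cite{BCLS,CDPW}, and much more general forms of Lemma \ref{lem:inf} are due to Sambarino \cite{Sam}. Minimizing a sum of lengths to find a special point is an idea of Kerckhoff \cite{Ker}. Expansions like \eqref{eq:expansion} appear in the work of Bridgeman, Canary and Labourie \cite{BCL}.

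\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the facts we use about lengths, positivity and twisting. Section \ref{sec:lengthen} proves Theorem \ref{thm:lengthen}. In Section \ref{sec:env} we prove Theorem \ref{thm:env} and find an isolated terminal point. Section \ref{sec:roots} handles the simple roots of $\PSL_3(\R)$ by a second construction, in which the stretched locus is a lamination. Section \ref{sec:proofs} completes the proofs of Theorems \ref{thm:main} and \ref{thm:isolated}.

\section{Preliminaries}\label{sec:prelim}

We represent elements of $\PGL_n(\R)$ by matrices of determinant $\pm1$. The Cartan projection $\mu(A)\in\fa$ lists the logarithms of the singular values of $A$ in decreasing order. For $u\in\fa$, let $u\dn$ be the decreasing rearrangement of $u$, and let $\omega_p(u)=u_1+\dots+u_p$. Then $\omega_p(\lambda(A))$ and $\omega_p(\mu(A))$ are the logarithms of the spectral radius and of the norm of $\wedge^pA$. The forms $\omega_1,\dots,\omega_{n-1}$ are a basis of $\fa^*$.

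\subsection{Length functions}
Set $K(X,Y)=\sup_{\gamma\neq1}\ell_Y(\gamma)/\ell_X(\gamma)$. We use the following known facts.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(\cite{BCLS,CDPW})} The functions $h$ and $X\mapsto\ell_X(\gamma)$, for $\gamma\neq1$, are positive and analytic. The function $K$ is finite and continuous. We have $d(X,Y)\geq0$, with equality exactly when $\ell_X$ and $\ell_Y$ are proportional.
\item \textup{(\cite[Section 3]{BCLS})} As $t\to\infty$, the average of $\ell_Y(\gamma)/\ell_X(\gamma)$ over the conjugacy classes with $\ell_X(\gamma)\leq t$ converges to a number $I(X,Y)\geq h(X)/h(Y)$. Equality holds exactly when $d(X,Y)=0$.
\item \textup{(\cite{PS}, \cite[Theorem 1.3]{CDPW})} If $\varphi=\alpha_i$, then $h\equiv1$. If also $i\neq n/2$, then $d(X,Y)=0$ only when $X=Y$.
\item \textup{(\cite{Par})} A subset of $\Hit_n(S)$ on which $X\mapsto\lambda(X(\gamma))$ is bounded for each $\gamma$ is relatively compact.
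\end{enumerate}
\end{proposition}

\subsection{Envelopes}
The next lemma is our form of the principle that an intermediate point inherits the maximally stretched locus; compare \cite[Corollary 2.7]{PW}.

\begin{lemma}\label{lem:between}
A point $Z$ lies in $\env(X,Y)$ if and only if there is $\tau>0$ with
\[
\ell_Y\leq\tau\,\ell_Z\leq K(X,Y)\,\ell_X.
\]
In that case $\tau=K(Z,Y)$.
\end{lemma}

\begin{proof}
The entropies cancel, so $Z\in\env(X,Y)$ means that $K(X,Z)K(Z,Y)=K(X,Y)$. This gives the inequalities with $\tau=K(Z,Y)$. Conversely, the inequalities give $K(Z,Y)\leq\tau$ and $K(X,Z)\leq K(X,Y)/\tau$. The triangle inequality forces equality in both.
\end{proof}

\subsection{Positivity}
Fix an auxiliary hyperbolic metric on $S$, and identify the universal cover with $\HH$. A Hitchin representation $\rho$ has a continuous equivariant limit curve $\xi=(\xi^1\subset\dots\subset\xi^{n-1})$ from $\partial\HH$ to the space of flags, which depends continuously on $\rho$. For $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$ are real with distinct moduli, and its attracting flag is $\xi(\gamma^+)$. The curve $\xi$ takes cyclically ordered tuples to positive tuples of flags; in particular it takes distinct points to transverse flags \cite{Lab,FG}.

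For a unit tangent vector $v$ of $\HH$ with endpoints $v^\pm$, the space $\R^n$ is the direct sum of the lines
\[
E_j(v)=\xi^j(v^+)\cap\xi^{n+1-j}(v^-).
\]
Write $v\prec v'$ if the geodesics of $v$ and $v'$ are at positive distance and the half-plane on the left of $v'$ is contained in the half-plane on the left of $v$. A matrix is \emph{totally positive} if all its minors are positive. The following is a reformulation of the positivity of $\xi$.

\begin{lemma}\label{lem:bases}
There is a continuous map $B:T^1\HH\to\PGL_n(\R)$, with $B(\gamma v)=\rho(\gamma)B(v)$, such that the $j$-th column of $B(v)$ spans $E_j(v)$ and
\[
\Theta(v,v'):=B(v)^{-1}B(v')
\]
is totally positive when $v\prec v'$, and positive diagonal when $v,v'$ are tangent to the same oriented geodesic.
\end{lemma}

\begin{proof}
Let $U^+$ and $U^-$ be the semigroups of totally positive unipotent upper and lower triangular matrices, in the sense of \cite{Lus}. Take a basis adapted to the lines $E_j(v)$. By positivity of triples, its signs can be chosen, uniquely up to a common sign, so that
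\[
\xi(z)\in U^-\xi(v^+)=U^+\xi(v^-)
\]
for all $z$ in the open arc on the left of $v$. Normalize the lengths of the vectors by a $\Gamma$-invariant continuous family of norms. This defines $B$.

If $v\prec v'$, positivity of the quadruple $(v^+,v'^+,v'^-,v^-)$ gives $u_\pm\in U^\pm$ with $\xi(v'^+)=u_-\xi(v^+)$ and $\xi(v'^-)=u_-u_+\xi(v^-)$. The totally positive matrix $u_-u_+$ takes $E_j(v)$ to $E_j(v')$ and respects the choice of signs. So it differs from $\Theta(v,v')$ by a positive diagonal factor.
\end{proof}

\begin{corollary}\label{cor:irred}
The restriction of a Hitchin representation to a non-abelian subgroup of $\Gamma$ is absolutely irreducible.
\end{corollary}

\begin{proof}
The subgroup contains two elements with disjoint axes. An invariant subspace is spanned by eigenlines of either one. By Lemma \ref{lem:bases}, the matrix relating the two eigenbases has no zero entry.
\end{proof}

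\subsection{Twist deformations}
Let $\zeta$ be an oriented simple closed geodesic and let $u\in\fa$. For a lift $\tilde\zeta$, let $D_{\tilde\zeta}(u)$ act by $e^{u_j}$ on the line $E_j(v)$, where $v$ is positively tangent to $\tilde\zeta$. Fix a base point $o\in\HH$ off the lifts. For $\delta\in\Gamma$, let $\tilde\zeta_1,\dots,\tilde\zeta_k$ be the lifts crossed in order by $[o,\delta o]$. Put $\varepsilon_j=1$ if $\tilde\zeta_j$ is crossed from right to left, and $\varepsilon_j=-1$ otherwise. The \emph{twist of $\rho$ by $u$ along $\zeta$} is the representation
\begin{equation}\label{eq:twist}
\rho^u(\delta)=D_{\tilde\zeta_1}(\varepsilon_1u)\cdots D_{\tilde\zeta_k}(\varepsilon_ku)\,\rho(\delta);
\end{equation}
see \cite{Gol86}. It is Hitchin, by continuity in $u$. Changing $o$ conjugates it, and twisting defines an action of $\fa$ on $\Hit_n(S)$. On the fundamental group of each component of $S\setminus\zeta$, the twist is conjugate to $\rho$.

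\section{Lengthening inside a one-holed torus}\label{sec:lengthen}

We first estimate the effect of a twist on Jordan projections, uniformly in the size of the twist. We then prove Theorem \ref{thm:lengthen} by twisting twice.

\subsection{A length formula}
Let $\delta$ be a closed geodesic that crosses $\zeta$ transversely $k\geq1$ times. Its axis crosses a sequence of lifts $\tilde\zeta_j$, $j\in\mathbb Z$, with signs $\varepsilon_j$, and $\tilde\zeta_{j+k}=\delta\tilde\zeta_j$.

Let $\eta_j$ be the common perpendicular from $\tilde\zeta_j$ to $\tilde\zeta_{j+1}$. Let $v_j'$ and $v_j$ be the unit vectors tangent to $\tilde\zeta_j$ at the end of $\eta_{j-1}$ and at the start of $\eta_j$, directed so that $\delta^+$ is on their left. Then $v_j\prec v_{j+1}'$. The \emph{twisting number} $t_j$ is the signed distance from $v_j'$ to $v_j$ along $\tilde\zeta_j$, divided by the length of $\zeta$. These data do not depend on $\rho$. Finally, set
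\[
\kappa_\rho(\eta_j)=\mu\big(\Theta(v_j,v_{j+1}')\big).
\]

\begin{lemma}\label{lem:formula}
There is $C=C(\rho,\zeta)$ such that, for all such $\delta$ and all $u\in\fa$,
\[
\Big\|\lambda(\rho^u(\delta))-\sum_{j=1}^k\Big[\big(\varepsilon_ju+t_j\lambda(\rho(\zeta))\big)\dn+\kappa_\rho(\eta_j)\Big]\Big\|\leq Ck.
\]
\end{lemma}

\begin{proof}
Take $o$ on the axis of $\delta$, just before $\tilde\zeta_1$. Since $B(v'_{k+1})=\rho(\delta)B(v_1')$, formula \eqref{eq:twist} gives
\begin{equation}\label{eq:product}
B(v_1')^{-1}\rho^u(\delta)B(v_1')=\prod_{j=1}^k\exp(w_j)\,\Theta(v_j,v_{j+1}').
\end{equation}
Here $\exp(w_j)$ is the product of the diagonal matrix of $D_{\tilde\zeta_j}(\varepsilon_ju)$ with the diagonal matrix $\Theta(v_j',v_j)$. By equivariance of $B$ under the stabilizer of $\tilde\zeta_j$, the vector $w_j$ is, up to reversing its coordinates, $\varepsilon_ju+t_j\lambda(\rho(\zeta))+O(1)$. The error does not depend on $u$.

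We claim that the entries of $\wedge^p\Theta(v_j,v_{j+1}')$ are comparable to one another, with a constant depending only on $\rho$ and $\zeta$. Distinct lifts of $\zeta$ are at distance at least some $r_0>0$. Insert two vectors perpendicular to $\eta_j$, at distance $r_0/3$ from its two ends. This factors $\Theta(v_j,v_{j+1}')$ as a product $PMQ$ of totally positive matrices. By cocompactness, $P$ and $Q$ lie in a fixed compact set of totally positive matrices. Every entry of $\wedge^p(PMQ)$ is therefore comparable to the sum of the entries of $\wedge^pM$, which proves the claim.

Now expand the trace of the $p$-th exterior power of \eqref{eq:product}. All terms are positive. By the claim, the trace is within a factor $e^{O(k)}$ of
\[
\prod_{j=1}^k e^{\omega_p(w_j\dn)}\,\big\|{\wedge^p}\Theta(v_j,v_{j+1}')\big\|.
\]
A totally positive matrix has positive eigenvalues, so this trace is also within a factor $\binom np$ of the spectral radius. Taking logarithms proves the estimate after applying $\omega_p$, for every $p$. The lemma follows.
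\end{proof}

\subsection{Proof of Theorem \ref{thm:lengthen}}
Choose simple closed geodesics $\beta,\gamma$ in $T$ that meet once, and put $W=S\setminus\gamma$. We take the base point in the lift of $\Sigma$ stabilized by $\Gamma_\Sigma$, so that twists along $\beta$ and $\gamma$ do not change the restriction to $\Gamma_\Sigma$.

\medskip
\textbf{Step 1: twisting along $\beta$.}
If a closed geodesic $\delta$ does not cross $\gamma$, then its twisting numbers about $\beta$ are uniformly bounded. Indeed, the projections of $\delta^-$ and $\delta^+$ to a lift $\tilde\beta_j$ are at bounded distance from the base points of $v_j'$ and $v_j$. Lifts of $\gamma$ cross $\tilde\beta_j$ periodically, and each projects to an interval of bounded length. If $|t_j|$ were large, one of them would separate $\delta^-$ from $\delta^+$.

Let $z=\lambda(Y(\beta))$, which has distinct coordinates. For $s>0$, let $Y_1$ be the twist of $Y$ by $sz$ along $\beta$. Apply Lemma \ref{lem:formula} with $u=sz$ and with $u=0$, and subtract. If $\delta$ does not cross $\gamma$ and crosses $\beta$ exactly $k$ times, we obtain
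\[
\ell_{Y_1}(\delta)-\ell_Y(\delta)\geq k\,\big(s\min\{\ell_Y(\beta),\ell_Y(\beta^{-1})\}-C\big),
\]
with $C$ independent of $s$ and $\delta$. For $k=0$ both sides vanish. So for all large $s$,
\begin{equation}\label{eq:onW}
\ell_{Y_1}\geq\ell_Y\quad\text{on }\pi_1(W).
\end{equation}
Since $\gamma$ crosses $\beta$ once, Lemma \ref{lem:formula} also gives
\[
\lambda(Y_1(\gamma))=sz_0+O(1)\quad\text{as }s\to\infty,
\]
where $z_0$ is $z$ or $(-z)\dn$.

\medskip
\textbf{Step 2: choosing the second twist.}
At least two of the coefficients $c_i$ are positive. Hence the set $\{u:\varphi(u\dn)=0\}$ lies in a finite union of subspaces $N$ of codimension two in $\fa$, each given by two equalities between coordinates. None of them contains $z_0$. Choose $w_0\in\fa$ outside all the hyperplanes $N+\R z_0$. Then $\varphi((xw_0+yz_0)\dn)>0$ for $(x,y)\neq(0,0)$.

By compactness there is $c_0>0$ such that $\varphi((xw_0+yz')\dn)\geq c_0(|x|+|y|)$ for all $x,y\in\R$ and all $z'$ close to $z_0$. We now fix $s$ so large that \eqref{eq:onW} holds, that this estimate applies to $z'=\lambda(Y_1(\gamma))/s$, and that $c_0s\geq\ell_Y(\gamma^{\pm1})$. Then for all $R>0$ and $t\in\R$,
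\begin{equation}\label{eq:gain}
\varphi\Big(\big(\pm Rw_0+t\lambda(Y_1(\gamma))\big)\dn\Big)-\varphi\Big(\big(t\lambda(Y(\gamma))\big)\dn\Big)\geq c_0R.
\end{equation}

\medskip
\textbf{Step 3: arcs in $W$.}
We claim that there is $C$ such that
\begin{equation}\label{eq:arcs}
\varphi(\kappa_{Y_1}(\eta))\geq\varphi(\kappa_Y(\eta))-C
\end{equation}
for every common perpendicular $\eta$ between consecutive lifts of $\gamma$.

After translating $\eta$, we may assume that it lies in the closure of the lift of $W$ stabilized by $\pi_1(W)$. The action on this closure is cocompact. By equivariance of $B$, there is therefore $f\in\pi_1(W)$ with $\kappa_\rho(\eta)=\mu(\rho(f))+O(1)$ for both $\rho=Y$ and $\rho=Y_1$.

We use a theorem of Abels, Margulis and Soifer \cite{AMS} and Benoist \cite{Ben}, stated in \cite[Theorem 4.12]{GGKW}. For a representation $\rho$ with reductive Zariski closure, there is a finite subset of the group with the following property: for every $f$, some $f'$ in the subset satisfies $\lambda(\rho(ff'))=\mu(\rho(f))+O(1)$. By Corollary \ref{cor:irred}, this applies to the product representation $(Y,Y_1)$ of $\pi_1(W)$. We obtain $f'\in\pi_1(W)$ with
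\[
\varphi(\kappa_\rho(\eta))=\ell_\rho(ff')+O(1)\quad\text{for }\rho=Y\text{ and }\rho=Y_1.
\]
Now \eqref{eq:arcs} follows from \eqref{eq:onW}.

\medskip
\textbf{Step 4: twisting along $\gamma$.}
Let $X$ be the twist of $Y_1$ by $Rw_0$ along $\gamma$. If $\delta$ does not cross $\gamma$, then $\ell_X(\delta)=\ell_{Y_1}(\delta)\geq\ell_Y(\delta)$.

If $\delta$ crosses $\gamma$ exactly $k\geq1$ times, apply Lemma \ref{lem:formula} along $\gamma$, once to $Y_1$ with $u=Rw_0$ and once to $Y$ with $u=0$. By \eqref{eq:gain} and \eqref{eq:arcs},
\[
\ell_X(\delta)-\ell_Y(\delta)\geq k\,(c_0R-C),
\]
with $C$ independent of $R$ and $\delta$. For large $R$ this is positive. Hence $\ell_X\geq\ell_Y$ and $\ell_X(\beta)>\ell_Y(\beta)$. \qed

\section{Envelopes that stretch a subsurface}\label{sec:env}

We now determine the envelopes of the pairs just constructed, and examine them near the terminal point.

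\subsection{Rigidity of the stretched locus}

\begin{lemma}\label{lem:rigid}
Let $\sigma,\sigma'$ be the restrictions of two Hitchin representations to a subgroup $\Delta\subset\Gamma$, and let $\sigma$ have Zariski dense image. Suppose that $\tau\ell_{\sigma'}=\ell_\sigma$ on $\Delta$ for some $\tau>0$. Then $\tau=1$. Moreover, either $\sigma'$ is conjugate to $\sigma$, or $\varphi$ is symmetric and $\sigma'$ is conjugate to $\sigma^*$.
\end{lemma}

\begin{proof}
We use Benoist's theorem \cite{Ben}: the closed cone generated by the Jordan projections of a Zariski dense subgroup of a connected semisimple real algebraic group has non-empty interior in the Weyl chamber.

Let $G=\PGL_n$. Let $H\subset G$ and $L\subset G\times H$ be the Zariski closures of the images of $\sigma'$ and $(\sigma,\sigma')$. By Corollary \ref{cor:irred}, applied to finite index subgroups of $\Delta$, the identity component of $H$ is semisimple. Since $L$ projects onto the simple group $G$, the subgroup $L\cap(G\times1)$ is either $G\times1$ or trivial.

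In the first case $L=G\times H$. Apply Benoist's theorem to a finite index subgroup of $\Delta$. The relation $\tau\ell_{\sigma'}=\ell_\sigma$ then holds on an open subset of the product of the two Weyl chambers. One side depends only on the second factor, and the other is the non-zero linear form $\varphi$ on the first. This is impossible.

In the second case $L$ injects into $H$. So $H=G$, and $L$ is the graph of an automorphism of $G$ defined over $\R$. Thus $\sigma'$ is conjugate to $\sigma$ or to $\sigma^*$. If it is conjugate to $\sigma$, then $\tau=1$. Otherwise Benoist's theorem gives $\tau\sum c_i\alpha_{n-i}=\sum c_i\alpha_i$. Summing the coefficients shows that $\tau=1$, and then $\varphi$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env}]
Since $\ell_Y\leq\ell_X$ with equality on $\Gamma_\Sigma$, we have $K(X,Y)=1$. By Lemma \ref{lem:between}, the points listed in the theorem lie in $\env(X,Y)$.

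Conversely, let $Z\in\env(X,Y)$, so that $\ell_Y\leq\tau\ell_Z\leq\ell_X$ for some $\tau$. Then $\tau\ell_Z=\ell_\sigma$ on $\Gamma_\Sigma$. By Lemma \ref{lem:rigid}, $\tau=1$, and either $Z$ is conjugate into $V_\sigma$, or $\varphi$ is symmetric and $Z^*$ is.
\end{proof}

\subsection{Deformations of the complement}
Write $\pi_1(T)=\langle a,b\rangle$. A representation of $\Gamma$ consists of a representation $\sigma$ of the free group $\Gamma_\Sigma$, of rank $2g-2$, and a pair of matrices whose commutator is prescribed by $\sigma$. The commutator map is a submersion at every pair with discrete centralizer \cite{Gol84}. By Corollary \ref{cor:irred}, the restriction map from Hitchin representations to $\PSL_n(\R)^{2g-2}$ is therefore a submersion, and each $V_\sigma$ is a manifold.

Conjugation by $\PGL_n(\R)$ is free and proper on absolutely irreducible representations. Hence, when $V_\sigma$ is non-empty, it embeds in $\Hit_n(S)$.

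\begin{lemma}\label{lem:inf}
Let $\sigma$ have Zariski dense image, let $Y\in V_\sigma$, and let $v\in T_YV_\sigma$. If $\partial_v\ell(\gamma)=0$ for all $\gamma\in\Gamma$, then $v=0$.
\end{lemma}

\begin{proof}
Fix $e\neq1$ in $\Gamma_\Sigma$ and work in an ordered eigenbasis of $\sigma(e)$. Write $\varphi=\sum b_p\omega_p$. Let $\Delta_p$ be the $p$-th leading principal minor, and put $f=\sum b_p\log|\Delta_p|$.

For every $\gamma\in\Gamma$ we have $\gamma e^+\neq e^-$. So $\Delta_p(\rho(\gamma))\neq0$ for $\rho\in V_\sigma$, by transversality. The normalized powers of $\wedge^p\sigma(e)$ converge to the projection on its top eigenline, and a simple dominant eigenvalue depends analytically on the matrix. Therefore
\[
\ell_\rho(e^m\gamma)-m\,\ell_\sigma(e)\longrightarrow f(\rho(\gamma))\qquad(m\to\infty)
\]
in the $C^1$ topology near $Y$ in $V_\sigma$. Hence $\rho\mapsto f(\rho(\gamma))$ has zero derivative along $v$, for every $\gamma$.

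Write $\partial_v\rho(\gamma)=U\,Y(\gamma)$ with $U\in\mathfrak{sl}_n(\R)$. Apply the last conclusion to the elements of $\Gamma_\Sigma\gamma\Gamma_\Sigma$. Since $\sigma$ is fixed, we get
\[
df_{PY(\gamma)Q}\big(PU\,Y(\gamma)Q\big)=0\qquad\text{for all }P,Q\in\sigma(\Gamma_\Sigma).
\]
The left side is a rational function of $(P,Q)$. By Zariski density it vanishes wherever it is defined. Taking $Q=(PY(\gamma))^{-1}$ gives $df_I(PUP^{-1})=0$ for all $P$.

The form $df_I$ is $\varphi$ applied to the diagonal part, so it is non-zero on $\mathfrak{sl}_n(\R)$. As the adjoint representation is irreducible, $U=0$. This holds for every $\gamma$, so $v=0$.
\end{proof}

\begin{lemma}\label{lem:critical}
Suppose that $\varphi$ is not a multiple of a simple root. There are a representation $\sigma$ with Zariski dense image and a point $Y\in V_\sigma$ with the following property: if $v\in T_YV_\sigma$ and $\partial_v\ell(\gamma)\geq0$ for all $\gamma\in\Gamma$, then $v=0$.
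\end{lemma}

\begin{proof}
Let $Y_0$ be Fuchsian, and let $\sigma_0$ be its restriction to $\Gamma_\Sigma$. Let $F_t(Z)$ be the average of $\ell_Z(\gamma)/\ell_{Y_0}(\gamma)$ over the conjugacy classes with $\ell_{Y_0}(\gamma)\leq t$. The functions $F_t$ are equicontinuous, because $K$ is continuous. By Proposition \ref{prop:facts}(ii), they converge locally uniformly to $I(Y_0,\cdot)$.

All simple roots give the same length function at $Y_0$. Writing $I_i$ for the quantity $I$ defined by $\alpha_i$, we obtain
\[
I(Y_0,Z)=\frac{\sum_i c_i\,I_i(Y_0,Z)}{\sum_i c_i}.
\]
By Proposition \ref{prop:facts}(ii) and (iii), $I_i(Y_0,Z)\geq1$, and the inequality is strict if $Z\neq Y_0$ and $i\neq n/2$. Some $i\neq n/2$ has $c_i>0$. So $I(Y_0,\cdot)$ has a strict minimum at $Y_0$ on $\Hit_n(S)$.

Since restriction is a submersion, a neighbourhood of $Y_0$ among representations has the form $\mathcal U\times D$. Here $\mathcal U$ is a neighbourhood of $\sigma_0$, $D$ is a closed ball, $Y_0=(\sigma_0,0)$, and $\{\sigma\}\times D\subset V_\sigma$. For large $t$, and for all $\sigma$ close to $\sigma_0$, we then have
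\begin{equation}\label{eq:trap}
\min_{x\in\partial D}F_t(\sigma,x)>F_t(\sigma,0).
\end{equation}

We may choose such a $\sigma$ with Zariski dense image. Indeed, the tuples whose adjoint action is absolutely irreducible form a non-empty Zariski open set, and an infinite group with irreducible adjoint action is Zariski dense.

Add to $F_t$ a very small positive multiple of $\ell(\gamma)$ for every non-trivial conjugacy class. We obtain a function
\[
F=\sum_\gamma w_\gamma\,\ell(\gamma),\qquad\text{all }w_\gamma>0,
\]
which converges in $C^1$ on $\{\sigma\}\times D$ and still satisfies \eqref{eq:trap}. So $F$ has a minimum at an interior point $Y$ of $\{\sigma\}\times D$.

For $v\in T_YV_\sigma$ we have $\sum w_\gamma\,\partial_v\ell(\gamma)=0$. If all the terms are non-negative, they all vanish, and $v=0$ by Lemma \ref{lem:inf}.
\end{proof}

\begin{proposition}\label{prop:isolatedA}
Suppose that $\varphi$ is not a multiple of a simple root. Let $\sigma$ and $Y$ be given by Lemma \ref{lem:critical}, and let $X$ be given by Theorem \ref{thm:lengthen}. Then $d(X,Y)>0$, and $Y$ is isolated in $\env(X,Y)$.
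\end{proposition}

\begin{proof}
The functions $\ell_X$ and $\ell_Y$ agree on $\Gamma_\Sigma$ but not on $\Gamma$. They are not proportional, so $d(X,Y)>0$.

Suppose that points $Z_k\neq Y$ of $\env(X,Y)$ converge to $Y$. A Zariski dense representation preserves no bilinear form up to scale, so $\sigma^*$ is not conjugate to $\sigma$. The conjugacy class of $\sigma^*$ is closed, so for large $k$ it does not contain the restriction of $Z_k$. By Theorem \ref{thm:env}, we may therefore assume that $Z_k\in V_\sigma$ and $\ell_{Z_k}\geq\ell_Y$.

Then $Z_k\to Y$ in $V_\sigma$. In a chart, a subsequence of $(Z_k-Y)/|Z_k-Y|$ converges to some $v\neq0$, and $\partial_v\ell(\gamma)\geq0$ for all $\gamma$. This contradicts Lemma \ref{lem:critical}.
\end{proof}

\section{Simple roots in dimension three}\label{sec:roots}

For a simple root the entropy is constant, so $\ell_Y\leq\ell_X$ forces $\ell_Y=\ell_X$. A different stretched locus is needed. We use a lamination, and read off the obstruction from curves that wind many times around a closed leaf.

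In this section $n=3$ and $\varphi=\alpha_1$. The case of $\alpha_2$ follows by passing to contragredients. For a Fuchsian representation, $\ell$ is the hyperbolic length.

\subsection{The stretched locus}
Let $\gamma$ be a separating simple closed curve, so that $\Gamma=\Gamma_1*_{\langle\gamma\rangle}\Gamma_2$. Choose a simple closed curve $a_1a_2$ that meets $\gamma$ twice, with $a_i\in\Gamma_i\setminus\langle\gamma\rangle$. Set
\[
\delta_{m,m'}=a_1\gamma^ma_2\gamma^{-m'}.
\]
The curves $\delta_{m,m}$ are the images of $a_1a_2$ under the powers of a Dehn twist. They converge to the union of $\gamma$ and two leaves $l_1,l_2$ that spiral towards $\gamma$, one on each side. Extend this union to a maximal lamination $\Lambda$ with finitely many leaves.

Fix a hyperbolic structure $X_1$. For $s>0$, let $X_s$ be the structure whose shear coordinates along $\Lambda$ are $s$ times those of $X_1$. This is Thurston's stretch line \cite{Thu}. For a closed geodesic $\delta$ of $X_1$, put
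\[
Q(\delta)=\sum_q\sin^2\theta_q,
\]
where $q$ runs over the transverse crossings of $\delta$ with $\gamma$ and $\theta_q$ is the angle at $q$. Note that $Q(\delta_{m,m'})\to0$ as $m,m'\to\infty$.

\begin{lemma}\label{lem:slack}
There is $c_0>0$ such that, for all $L>1$ and all $\delta$,
\[
L\,\ell_{X_{1/L}}(\delta)-\ell_{X_1}(\delta)\geq c_0(L-1)\,Q(\delta).
\]
The left side vanishes for $\delta=\gamma^{\pm1}$. For fixed $L$, it tends to zero along $\delta_{m,m'}$ as $m,m'\to\infty$.
\end{lemma}

\begin{proof}
Let $f(s)=\ell_{X_s}(\delta)$. If $\delta$ is a closed leaf of $\Lambda$, then $f$ is linear and $Q(\delta)=0$. Suppose that it is not. Lengths of closed curves are convex in the shear coordinates of a maximal lamination with finitely many leaves \cite[Theorem 1.3]{BBFS}. Hence
\[
Lf(1/L)-f(1)\geq(L-1)\big(f(1)-f'(1)\big).
\]

For $s>1$, consider Thurston's stretch map $X_1\to X_s$. It is an isometry on the central region of each ideal triangle. In each spike it multiplies lengths by $s$ along the geodesics that run to the vertex, and by at most $1$ along the perpendicular horocycles. Let $\theta$ be the angle between $\delta$ and these geodesics. The speed of the image of $\delta$ in a spike is at most $(s^2\cos^2\theta+\sin^2\theta)^{1/2}$. Differentiating at $s=1$ gives
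\[
f(1)-f'(1)\geq\int_{\delta\cap\text{spikes}}\sin^2\theta.
\]

On each side of a lift of $\gamma$, a strip of some fixed width $\epsilon$ is covered, up to leaves of $\Lambda$, by spikes whose common vertex is an endpoint of the lift. At distance $x\leq\epsilon$ along $\delta$ after a crossing $q$, we thus have $\sin\theta\geq e^{-x}\sin\theta_q$. If $\epsilon$ is less than the width of the collar of $\gamma$, these segments of $\delta$ do not overlap. This proves the inequality.

Finally, $\delta_{m,m'}$ is homotopic to a long segment of $l_1$ and a long segment of $l_2$, joined by two jumps across $\gamma$. On both $X_{1/L}$ and $X_1$, the sizes of the jumps in the unit tangent bundle tend to zero as $m,m'\to\infty$. So on each surface the length of the closed geodesic differs from the total length of the two segments by $o(1)$. The stretch map $X_{1/L}\to X_1$ multiplies the lengths of the segments by exactly $L$, which gives the last assertion.
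\end{proof}

Let $Y_b$ be the twist of $X_1$ by $\frac b3(-1,2,-1)$ along $\gamma$, and let $r=\ell_{X_1}(\gamma)$. For every $b$, the eigenvalues of $Y_b(\gamma)$ are $e^r,1,e^{-r}$.

\begin{lemma}\label{lem:bulge}
For each $b\in\R$ there is $C_b$ such that $|\ell_{Y_b}(\delta)-\ell_{X_1}(\delta)|\leq C_b\,Q(\delta)$ for all $\delta$.
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ be the eigenprojections of $Y_b(\delta)$. For a crossing $q$, let $\Pi_q$ be the projection on the middle eigenline of the corresponding conjugate of $Y_b(\gamma)$. Differentiating \eqref{eq:twist} gives
\[
\frac{d}{db}\ell_{Y_b}(\delta)=\sum_q\varepsilon_q\tr\big(\Pi_q(P_1-P_2)\big)
=\sum_q\varepsilon_q\big(2\tr(\Pi_qP_1)+\tr(\Pi_qP_3)\big).
\]
The second equality uses $P_1-P_2=2P_1+P_3-I$ and $\sum\varepsilon_q=0$, which holds because $\gamma$ separates. It suffices to bound the two traces by a constant times $\sin^2\theta_q$, uniformly for $b$ in a compact interval.

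Conjugating $\delta$, we may assume that the lift of $\gamma$ through $q$ is the axis of $\gamma$. We may also assume that $\delta^-$ lies in a fixed compact subset of one arc of $\partial\HH\setminus\{\gamma^\pm\}$, and that $\delta^+=\gamma^mz$ with $z$ in a fixed compact subset of the other. In an eigenbasis of $Y_b(\gamma)$, let $x$ be a unit vector spanning $\xi^1(z)$, and let $y$ be a unit covector with kernel $\xi^2(\delta^-)$. Then
\[
\tr(\Pi_qP_1)=\frac{x_2y_2}{e^{mr}x_1y_1+x_2y_2+e^{-mr}x_3y_3}.
\]
By transversality, the denominator never vanishes, and neither do $x_1y_1$ and $x_3y_3$. By compactness, the trace is $O(e^{-|m|r})$. The same holds for $P_3$, with the roles of $\delta^+$ and $\delta^-$ exchanged.

On the other hand, $\sin\theta_q=1/\cosh(D/2)$, where $D=|m|r+O(1)$ is the distance between the projections of $\delta^\pm$ to the axis of $\gamma$. So $e^{-|m|r}=O(\sin^2\theta_q)$.
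\end{proof}

\subsection{The obstruction}
For $Z\in\Hit_3(S)$, let $M$ and $N$ be the matrices of $Z(a_1)$ and $Z(a_2)$ in an ordered eigenbasis of $Z(\gamma)$. The axis of $\gamma$ is disjoint from its images under $a_1$ and $a_2$. By Lemma \ref{lem:bases}, no entry of $M^{\pm1}$ or $N^{\pm1}$ vanishes. Thus
\[
J(Z)=2\,\frac{M_{32}N_{23}}{M_{31}N_{13}}-\frac{(N^{-1})_{12}(M^{-1})_{21}}{(N^{-1})_{13}(M^{-1})_{31}}
\]
is a well-defined continuous function on $\Hit_3(S)$.

Suppose that $Z(\gamma)=\diag(e^{r'},1,e^{-r'})$. As $m'\to\infty$,
\begin{align*}
\lambda_1(Z(\delta_{m,m'}))-m'r'&\longrightarrow\log\big|(M\,Z(\gamma)^mN)_{33}\big|,\\
\lambda_1(Z(\delta_{m,m'}^{-1}))-m'r'&\longrightarrow\log\big|(N^{-1}Z(\gamma)^{-m}M^{-1})_{11}\big|.
\end{align*}
Since $\ell_Z(\delta)=2\lambda_1(Z(\delta))-\lambda_1(Z(\delta^{-1}))$, there is a constant $J_0(Z)$ such that
\begin{equation}\label{eq:expansion}
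\lim_{m'\to\infty}\big(\ell_Z(\delta_{m,m'})-(m+m')r'\big)=J_0(Z)+J(Z)e^{-mr'}+O(e^{-2mr'})
\end{equation}
as $m\to\infty$.

\begin{proposition}\label{prop:isolatedB}
For $n=3$ and $\varphi=\alpha_1$, there are $X,Y$ with $d(X,Y)>0$ such that $Y$ is isolated in $\env(X,Y)$.
\end{proposition}

\begin{proof}
For the Fuchsian representation $X_1$, every element has the same $\lambda_1$ as its inverse. The two limits preceding \eqref{eq:expansion} then agree for all $m$, so the two fractions in $J(X_1)$ have a common value $\nu\neq0$.

Passing from $X_1$ to $Y_b$ fixes $M$ and conjugates $N$ by $\diag(1,e^b,1)$, for a suitable orientation convention for $b$. Hence
\[
J(Y_b)=\nu\,(2e^b-e^{-b}).
\]
This takes both signs. Fix $b$ with $J(Y_b)<0$, and put $Y=Y_b$.

Choose $L>1$ with $c_0(L-1)\geq C_b$, and put $X=X_{1/L}$. By Lemmas \ref{lem:slack} and \ref{lem:bulge}, we have $\ell_Y\leq L\ell_X$, with equality on $\gamma^{\pm1}$. Thus $K(X,Y)=L$ and $d(X,Y)=\log L>0$. The same lemmas show that
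\begin{equation}\label{eq:tight}
L\,\ell_X(\delta_{m,m'})-\ell_Y(\delta_{m,m'})\longrightarrow0\qquad(m,m'\to\infty).
\end{equation}

Let $Z\in\env(X,Y)$ with $Z\neq Y$. By Lemma \ref{lem:between} and Proposition \ref{prop:facts}(iii),
\[
\ell_Y\leq\tau\ell_Z\leq L\ell_X,\qquad\tau=e^{d(Z,Y)}>1.
\]
Evaluating on $\gamma$ and $\gamma^{-1}$ shows that both simple roots take the value $r/\tau$ on $Z(\gamma)$. So \eqref{eq:expansion} applies to $Z$ with $r'=r/\tau$, and to $Y$ with $r'=r$. Therefore
\[
\lim_{m'\to\infty}(\tau\ell_Z-\ell_Y)(\delta_{m,m'})=\tau J_0(Z)-J_0(Y)+\tau J(Z)e^{-mr/\tau}+o(e^{-mr/\tau}).
\]
The left side is non-negative, and by \eqref{eq:tight} it tends to zero as $m\to\infty$. It follows that the constant term vanishes, and then that $J(Z)\geq0$.

So $J\geq0$ on $\env(X,Y)\setminus\{Y\}$. Since $J$ is continuous and $J(Y)<0$, the point $Y$ is isolated.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:isolated}}\label{sec:proofs}

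Scaling $\varphi$ does not change $d$, so the case of a multiple of a simple root reduces to that of the root.

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Part (i) is the combination of Propositions \ref{prop:isolatedA} and \ref{prop:isolatedB}. For (ii), start from the pair $(X,Y)$ constructed there. When $n=3$, either both $c_i$ are positive or $\varphi$ is a multiple of a simple root.

We first show that $\env(X,Y)$ is compact. It is closed, since $d$ is continuous. If all $c_i$ are positive, Theorem \ref{thm:env} gives $\ell_Z\leq\ell_X$ on the envelope, and this bounds each $\lambda(Z(\delta))$. If $n=3$ and $\varphi$ is a simple root, then $\ell_Z\leq L\ell_X$ on the envelope, and applying this to $\delta$ and $\delta^{-1}$ again bounds $\lambda(Z(\delta))$. Now use Proposition \ref{prop:facts}(iv).

Let $E_0=\{Z:d(Z,Y)=0\}$. This set is $\{Y\}$, or $\{Y,Y^*\}$ when $\varphi$ is symmetric. This follows from Lemma \ref{lem:rigid} with $\Delta=\Gamma$ in the first case, and from Proposition \ref{prop:facts}(iii) in the second. For symmetric $\varphi$, the contragredient preserves the envelope. So every point of $E_0$ is isolated in $\env(X,Y)$.

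Thus $\env(X,Y)\setminus E_0$ is compact, and it contains $X$. Let $X'$ minimize $d(\cdot,Y)$ on this set. Any $Z\in\env(X',Y)$ lies in $\env(X,Y)$ and satisfies $d(Z,Y)\leq d(X',Y)$. So either $d(Z,Y)=0$, or $d(Z,Y)=d(X',Y)$ and hence $d(X',Z)=0$. The pair $(X',Y)$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a pair $(X_0,Y_0)$ as in Theorem \ref{thm:isolated}(i). Choose a closed coordinate ball $D$ centered at $Y_0$ with $D\cap\env(X_0,Y_0)=\{Y_0\}$. In particular $X_0\notin D$. The continuous function
\[
(X,Z,Y)\longmapsto d(X,Z)+d(Z,Y)-d(X,Y)
\]
is positive on the compact set $\{X_0\}\times\partial D\times\{Y_0\}$. So it is at least some $\epsilon>0$ for all $Z\in\partial D$ and all $(X,Y)$ in a neighbourhood of $(X_0,Y_0)$.

Shrink this neighbourhood so that $X\notin D$ and $Y$ is interior to $D$. Every continuous path from $X$ to $Y$ then meets $\partial D$, and so has length at least $d(X,Y)+\epsilon$.

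Finally, let $Z_t$ be a piecewise $C^1$ path. For each $\gamma$ we have $\frac d{dt}\log\big(h(Z_t)\ell_{Z_t}(\gamma)\big)\leq\|\dot Z_t\|$. Integrating over subintervals shows that the Finsler length of the path is at least its length for $d$. The Finsler distance from $X$ to $Y$ is therefore at least $d(X,Y)+\epsilon$.
\end{proof}

\begin{remark}
The argument of Section \ref{sec:roots} uses the fact that, for $n=3$, the lengths of $\gamma$ and $\gamma^{-1}$ determine all the eigenvalues of $Z(\gamma)$. This fails for $n\geq4$, and the following case is the only one that we leave open.
\end{remark}

\begin{question}\label{q:roots}
Is the Thurston metric of a simple root geodesic on $\Hit_n(S)$ when $n\geq4$?
\end{question}

\begin{thebibliography}{GGKW17}

\bibitem[AMS95]{AMS} H.~Abels, G.~Margulis and G.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

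\bibitem[Ben97]{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem[BBFS13]{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and J.~Souto, \emph{Shearing coordinates and convexity of length functions on Teichm\"uller space}, Amer. J. Math. 135 (2013), 1449--1476.

\bibitem[BHM25]{BHM} P.-L.~Blayac, U.~Hamenst\"adt and T.~Marty, \emph{Hitchin grafting representations I: Geometry}, arXiv:2506.23392.

\bibitem[BCL20]{BCL} M.~Bridgeman, R.~Canary and F.~Labourie, \emph{Simple length rigidity for Hitchin representations}, Adv. Math. 360 (2020).

\bibitem[BCLS15]{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015), 1089--1179.

\bibitem[CDPW25]{CDPW} L.~Carvajales, X.~Dai, B.~Pozzetti and A.~Wienhard, \emph{Thurston's asymmetric metrics for Anosov representations}, Groups Geom. Dyn. 19 (2025), 731--796.

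\bibitem[DLRT20]{DLRT} D.~Dumas, A.~Lenzhen, K.~Rafi and J.~Tao, \emph{Coarse and fine geometry of the Thurston metric}, Forum Math. Sigma 8 (2020), e28.

\bibitem[FG06]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[Gol84]{Gol84} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem[Gol86]{Gol86} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986), 263--302.

\bibitem[GGKW17]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem[Gup26]{Gup} S.~Gupta, \emph{Length-convexity and domination for Hitchin representations}, arXiv:2610.24606.

\bibitem[Hit92]{Hit} N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.

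\bibitem[Ker83]{Ker} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem[Lab06]{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem[Lus94]{Lus} G.~Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[Nol24]{Nol} A.~Nolte, \emph{Metrics on Hitchin components from H\"older distortion}, arXiv:2402.16584.

\bibitem[PW24]{PW} H.~Pan and M.~Wolf, \emph{Envelopes of the Thurston metric on Teichm\"uller space}, arXiv preprint (2024), version of August 2025.

\bibitem[Par12]{Par} A.~Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. 272 (2012), 51--86.

\bibitem[PS17]{PS} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. 209 (2017), 885--925.

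\bibitem[Sam24]{Sam} A.~Sambarino, \emph{Asymptotic properties of infinitesimal characters and applications}, arXiv:2406.06250.

\bibitem[Tho17]{Tho} N.~Tholozan, \emph{Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\PSL(3,\R)$}, Duke Math. J. 166 (2017), 1377--1403.

\bibitem[Thu86]{Thu} W.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

\bibitem[Zha15]{Zha} T.~Zhang, \emph{Degeneration of Hitchin representations along internal sequences}, Geom. Funct. Anal. 25 (2015), 1588--1645.

\end{thebibliography}

\end{document}
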